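\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Ss}{\mathbb S}
\renewcommand{\d}{\mathrm d}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\newcommand{\G}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\rr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\uu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\zz}{\mathfrak z}
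\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ri}{\overrightarrow}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{When symplectization commutes with reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the obstructions for symplectization to commute with reduction for an arbitrary action by Poisson diffeomorphisms on an integrable Poisson manifold. They vanish for all proper actions with compact quotient and orbits of constant dimension if and only if the acting group is of type R.
\end{abstract}

\maketitle

\section{Introduction}

Let a Lie group $G$, with Lie algebra $\gg$, act by Poisson diffeomorphisms on an integrable Poisson manifold $(M,\Pi)$. We call this a \emph{Poisson action}. It lifts to the source 1-connected symplectic groupoid $\Sigma(M)\tto M$, and the lift has the momentum map
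\[
J:\Sigma(M)\to\gg^*,\qquad J([a])=\int_0^1 j(a(t))\,\d t,\qquad \langle j(\al),\xi\rangle:=\al(X_\xi).
\]
Here $a$ is a cotangent path and $X_\xi$ is the infinitesimal generator of $\xi\in\gg$. Fernandes, Ortega and Ratiu \cite{FOR} asked when \emph{symplectization commutes with reduction}, that is, when the natural map
\begin{equation}\label{eq:natural}
\Psi:\Sigma(M/G)\longrightarrow \Sigma(M)/\!/G:=J^{-1}(0)/G
\end{equation}
is a bijection. Their answer \cite[Theorem 1.2]{FOR}, for free and proper actions, is given by the groups
\[
K_m:=\frac{\{\text{cotangent loops in }j^{-1}(0)\text{ that represent }1_m\in\Sigma(M)\}}
{\{\text{cotangent homotopies in }j^{-1}(0)\}}.
\]
These groups are all trivial exactly when $\Psi$ is a bijection onto the source connected part of $\Sigma(M)/\!/G$. They are computed in \cite{FOR} for the zero Poisson structure and for Hamiltonian actions on symplectic manifolds.

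Our first result describes the $K_m$ for every Poisson action, and also decides when $\Psi$ is onto. For actions that are not free and proper, $\Sigma(M/G)$ means the path integration of the object $j^{-1}(0)/G$, which is regarded in \cite[\S 5.3]{FOR} as the Lie algebroid of $M/G$; see \S\ref{sub:setting}.

Let $L$ be the symplectic leaf through $m$, and let $\kk\subset\gg$ be the subalgebra of those $\xi$ for which $X_\xi$ is tangent to $L$. On the universal cover $\widetilde L$ based at $m$, the action of $\kk$ has a unique momentum map $\mu:\widetilde L\to\kk^*$ that vanishes at the base point. Put
\[ Z_m:=\mu^{-1}(0)\subset\widetilde L .\]
Finally, let $\partial:\pi_2(\widetilde L)=\pi_2(L,m)\to\NN_m$ be the monodromy map of Crainic and Fernandes \cite{CF1,CF2}, where $\NN_m$ denotes its image. Components and homotopy groups of a subset of a manifold are always defined by smooth maps with values in that subset. For submanifolds they are the usual ones.

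\begin{thm}[The obstructions]\label{thm:A}
For any Poisson action on an integrable Poisson manifold:
\begin{enumerate}[(i)]
\item $\Psi$ is onto if and only if every $Z_m$ is connected;
\item $\Psi$ is injective if and only if every $K_m$ is trivial, and there are exact sequences
\[ \pi_2(Z_m)\xrightarrow{\ \partial\ }\NN_m\longrightarrow K_m\longrightarrow\pi_1(Z_m)\longrightarrow 1 .\]
\end{enumerate}
Hence symplectization commutes with reduction if and only if, for every $m$, the fiber $Z_m$ is 1-connected and $\partial(\pi_2(Z_m))=\NN_m$.
\end{thm}

Condition (i) does not follow from the triviality of the $K_m$, even for free and proper actions with compact quotient (Remark \ref{rem:onto}).

Our main result says that all these obstructions vanish under hypotheses that concern only the underlying smooth action. A Lie group $G$, connected or not, is of \emph{type R} if for every $g\in G$ all eigenvalues of $\Ad_g$ have modulus one. Compact groups, nilpotent groups and groups of Euclidean motions are of type R. The affine group of the line and $\mathrm{SL}(2,\Rr)$ are not.

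\begin{thm}[Vanishing Theorem]\label{thm:B}
Let a Lie group $G$ of type R act properly by Poisson diffeomorphisms on an integrable Poisson manifold $M$. Assume that $M/G$ is compact and that all orbits have the same dimension. Then symplectization commutes with reduction. More precisely, for each $m\in M$ there is a diffeomorphism
\[ \s^{-1}(m)\simeq\big(\s^{-1}(m)\cap J^{-1}(0)\big)\times\OO\times\Rr^k, \]
where $\OO$ is an adjoint orbit of a compact connected semisimple group. If the action is locally free, $\OO$ is a point.
\end{thm}

The action need not be free, Hamiltonian or tangent to the leaves, and the leaves need not be closed. The class of groups is the largest possible one.

\begin{thm}[Characterization of type R]\label{thm:C}
Let $G$ be any Lie group, and consider its proper Poisson actions with compact quotient on integrable Poisson manifolds. The following are equivalent:
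\begin{enumerate}[(a)]
\item $G$ is of type R;
\item $\Psi$ is bijective for all such actions whose orbits have constant dimension;
\item the groups $K_m$ are trivial for all such actions that are free;
\item $\Psi$ is onto for all such actions that are free.
\end{enumerate}
\end{thm}

Neither the compactness of $M/G$ nor the constancy of the orbit dimension can be omitted from Theorem \ref{thm:B}. The first is needed for every group of positive dimension, and the second for every group for which it is not automatic (\S\ref{sub:other}).

Let us place these results among earlier ones. The criterion of \cite{FOR} was extended to free and proper actions of complete Poisson--Lie groups by Fernandes and Iglesias Ponte \cite[Theorem 3.3]{FI}. Integrations of more general quotients are studied in \cite{Al,BF,St}. The description of the integration of a subalgebroid by a foliation of the source fibers, which underlies \S\ref{sub:setting}, is due to Moerdijk and Mr\v cun \cite{MM}. For a free action on a compact manifold, $j$ is a Lie algebroid fibration in the sense of Brahic and Zhu \cite{BZ}, and commutation can be read off from their long exact sequence. What is new in Theorem \ref{thm:B} is the treatment of non-compact groups and of isotropy groups of positive dimension. For non-compact groups we borrow an idea from affine geometry, where distal holonomy gives completeness (Fried \cite{Fr}). For isotropy groups completeness is not enough, because spheres inside the $G$-orbits can carry monodromy. We exclude this by a maximum principle, which uses the integrability of $M$ in an essential way.

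Theorem \ref{thm:A} is proved in Section \ref{sec:obstructions}. The proof of Theorem \ref{thm:B} is divided between Section \ref{sec:radical}, on the radical of $\gg$, and Section \ref{sec:semisimple}, on the semisimple quotient. Section \ref{sec:sharp} contains the counterexamples and the proof of Theorem \ref{thm:C}.

\tableofcontents

\section{The obstructions}\label{sec:obstructions}

In this section we translate the problem into one about the source fibers of $\Sigma(M)$, and then into one about the symplectic leaves.

\subsection{The natural map}\label{sub:setting}

Our conventions are $\be(\sharp\al)=\Pi(\al,\be)$, $\{f,h\}=\Pi(\d f,\d h)$ and $X_\xi(x)=\frac{\d}{\d t}\big|_{0}\exp(t\xi)x$. Paths and homotopies are smooth. We use the following basic facts from \cite{CF1,CF2}.

The source fiber $P_m:=\s^{-1}(m)$ is a 1-connected Hausdorff manifold, and $\t:P_m\to L$ is a principal bundle for the isotropy group of $\Sigma(M)$ at $m$. Right translation identifies $T_\gamma P_m$ with $T^*_{\t(\gamma)}M$, and then
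\begin{equation}\label{eq:dJ}
\d\t=\sharp,\qquad \d J=j .
\end{equation}
A 1-form $\al$ on $M$ thus gives a vector field $\ri\al$ on $P_m$. Its integral curves exist for as long as those of $\sharp\al$ do, and $[\ri{\d f},\ri{\d h}]=\ri{\d\{f,h\}}$. Differentiation identifies the paths in $P_m$ starting at $1_m$ with the cotangent paths starting at $m$, and homotopies with fixed ends with cotangent homotopies.

Let $\G(j^{-1}(0))$ be the groupoid of cotangent paths in $j^{-1}(0)$, modulo cotangent homotopies $a\,\d t+b\,\d\epsilon$ with both $a$ and $b$ in $j^{-1}(0)$. We set
\[ \Sigma(M/G):=\G(j^{-1}(0))/G. \]
For a proper action with a single orbit type, in particular for a free one, this is the usual symplectic groupoid of the Poisson manifold $B=M/G$. Indeed, $q:M\to B$ is then a Poisson submersion and $j^{-1}(0)=q^*T^*B$. The vector fields $\sharp q^*\al$ are $G$-invariant, hence complete when $\al$ has compact support. So cotangent paths and homotopies in $B$ lift uniquely from any initial point, and $\G(j^{-1}(0))=\Sigma(B)\times_BM$, with $G$ acting on the second factor.

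The map \eqref{eq:natural} is induced by the $G$-equivariant groupoid morphism
\[ \widehat\Psi:\G(j^{-1}(0))\to J^{-1}(0),\qquad [a]\mapsto[a], \]
whose kernel at $m$ is $K_m$. Write $\widehat Z_m:=P_m\cap J^{-1}(0)$.

\begin{lem}\label{lem:fibers}
We have $K_m=\pi_1(\widehat Z_m,1_m)$. The map $\Psi$ is injective if and only if all $K_m$ are trivial, and it is onto if and only if all $\widehat Z_m$ are connected.
\end{lem}

\begin{proof}
By \eqref{eq:dJ}, a cotangent path or homotopy lies in $j^{-1}(0)$ exactly when the corresponding path or homotopy in $P_m$ lies in $\widehat Z_m$. This gives the formula for $K_m$. It also shows that the image of $\widehat\Psi$ is the union of the components of the units $1_m$ in the sets $\widehat Z_m$. This image is $G$-invariant, so $\Psi$ is onto if and only if $\widehat\Psi$ is. If all $K_m$ are trivial, then $\widehat\Psi$ is injective, and hence so is $\Psi$. Conversely, a non-trivial element of $K_m$ has the same image as a unit, but it is not a $G$-translate of a unit.
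\end{proof}

\subsection{The stabilizer of a leaf}

The next lemma is stated for infinitesimal actions, since it will be needed in that form in Section \ref{sec:semisimple}. The symplectic form of a leaf is normalized by $\omega_L(\sharp\al,v)=\al(v)$.

\begin{lem}\label{lem:leaf}
Let $\gg$ act by Poisson vector fields on any Poisson manifold, and let $L$ be a leaf. Then $\kk:=\{\xi\in\gg\mid X_\xi(x)\in T_xL\}$ is a subalgebra, independent of $x\in L$. The forms $\varpi_x(\xi,\eta):=\omega_L(X_\xi,X_\eta)(x)$ are 2-cocycles on $\kk$, and
\begin{equation}\label{eq:dvarpi}
\d\big(\varpi(\xi,\eta)\big)(\sharp\al)=-\langle j(\al),[\xi,\eta]\rangle\qquad(\xi,\eta\in\kk).
\end{equation}
\end{lem}

\begin{proof}
The bracket $[X_\xi,\sharp\d f]=\sharp\d(X_\xi f)$ is tangent to the leaves, so the class of $X_\xi$ in the normal bundle of $L$ is invariant under Hamiltonian flows. Hence $X_\xi$ is tangent to $L$ everywhere or nowhere, which gives the first claim. For $\xi,\eta\in\kk$ the fields $X_\xi,X_\eta$ are symplectic on $L$ and $[X_\xi,X_\eta]=-X_{[\xi,\eta]}$. Cartan's formula gives $\d(\varpi(\xi,\eta))=i_{X_{[\xi,\eta]}}\omega_L$, which is \eqref{eq:dvarpi}. Evaluating this on a third generator, and using the invariance of $\omega_L$, gives the cocycle identity.
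\end{proof}

The momentum map $\mu:\widetilde L\to\kk^*$ is defined by $\langle\d\mu(v),\xi\rangle=\omega_L(v,X_\xi)$. Equivalently, $\d\mu(\sharp\al)=j(\al)|_\kk$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Gamma$ be the identity component of the isotropy group of $\Sigma(M)$ at $m$. Since $P_m$ is 1-connected, $P_m/\Gamma=\widetilde L$. The monodromy map is the boundary map $\partial:\pi_2(\widetilde L)\to\pi_1(\Gamma)$ of the principal bundle $\widetilde\t:P_m\to\widetilde L$. It is onto, so $\NN_m=\pi_1(\Gamma)$. By \eqref{eq:dJ},
\begin{equation}\label{eq:Jmu}
J(\gamma)|_\kk=\mu(\widetilde\t(\gamma))\qquad(\gamma\in P_m).
\end{equation}

The Lie algebra of $\Gamma$ is the annihilator $(T_mL)^0$. So the homomorphism $J:\Gamma\to\gg^*$ has image $j((T_mL)^0)=\kk^0$. Let $\Gamma'$ be its kernel. As $\Gamma/\Gamma'$ is a vector space, $\Gamma'$ is connected and $\pi_1(\Gamma')=\pi_1(\Gamma)$.

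Choose a complement $C$ of $\kk^0$ in $\gg^*$. Since $J(\gamma h)=J(\gamma)+J(h)$ for $h\in\Gamma$, the set $P':=P_m\cap J^{-1}(C)$ is a principal $\Gamma'$-subbundle of $P_m\to\widetilde L$. By \eqref{eq:Jmu}, $\widehat Z_m$ is the restriction of $P'$ to $Z_m$. Smooth homotopies in $Z_m$ lift to $\widehat Z_m$, by parallel transport for any connection on $P'$. We therefore have the exact sequence
\[ \pi_2(Z_m)\xrightarrow{\ \partial\ }\pi_1(\Gamma')\to\pi_1(\widehat Z_m)\to\pi_1(Z_m)\to1 \]
and a bijection $\pi_0(\widehat Z_m)\to\pi_0(Z_m)$. The theorem now follows from Lemma \ref{lem:fibers}.
\end{proof}

\begin{example}\label{ex:coadjoint}
If $M$ is symplectic, then $\NN_m$ is trivial and $K_m=\pi_1(Z_m)$. For a Hamiltonian action this is the kernel of the map on fundamental groups induced by the inclusion of a momentum fiber, as in \cite[Corollary 1.3]{FOR}. For the coadjoint action of a compact connected group on $\gg^*$, on the other hand, $Z_m$ is a point and $P_m$ is a Lie group. Then $K_m=\NN_m=\pi_2(G\cdot m)$.
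\end{example}

\section{Groups of type R and reduction by the radical}\label{sec:radical}

In this section and the next one we work under the hypotheses of Theorem \ref{thm:B}. We may replace $M$ by one of its components and $G$ by the stabilizer of that component, so we assume that $M$ is connected.

\subsection{Preliminaries}

Let $H_x$ be the identity component of the compact group $G_x$, with Lie algebra $\gg_x$. The orbits have constant dimension, so by the Slice Theorem \cite{DK} the group $H_x$ fixes a slice at $x$ pointwise. Consequently the $\gg_x$ form a smooth subbundle of $M\times\gg$, and any two of them are conjugate under the identity component $G^0$. Also, $H_y=H_x$ whenever $H_x$ fixes $y$.

We fix a $G$-invariant Riemannian metric on $M$. Since $M/G$ is compact, the metric is complete and every continuous invariant function is bounded. In particular $\sharp$ is bounded, so that
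\begin{equation}\label{eq:complete}
\ri\al\text{ is complete for every bounded 1-form }\al .
\end{equation}

We need two known lemmas. The first is a form of Ehresmann's theorem, and the second goes back to \cite{CG}.

\begin{lem}\label{lem:ehresmann}
Let $f:Q\to V$ be a smooth map from a manifold to a vector space. Suppose that there are complete vector fields $Y_v$ on $Q$, linear in $v\in V$, with $\d f(Y_v)=v$. Then $Q\simeq f^{-1}(0)\times V$.
\end{lem}

\begin{proof}
Let $\phi_v$ be the time one flow of $Y_v$. The map $(x,v)\mapsto\phi_v(x)$ has the inverse $y\mapsto(\phi_{-f(y)}(y),f(y))$.
\end{proof}

\begin{lem}\label{lem:bounded}
Let a group act irreducibly on a finite dimensional real vector space $V$, with all eigenvalues of modulus one. Then it preserves an inner product.
\end{lem}

\begin{proof}
The span of the group in $\operatorname{End}(V)$ is a semisimple algebra, so the trace form is non-degenerate on it. For group elements $g,h$ we have $|\tr(gh)|\le\dim V$. Letting $h$ run through a basis of the span, we see that the group is bounded. Its closure is therefore a compact group.
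\end{proof}

\subsection{The radical}

Let $\rr$ be the radical of $\gg$, and put
\[ A:=\{\al\in T^*M\mid j(\al)|_\rr=0\},\qquad Q_m:=\{\gamma\in P_m\mid J(\gamma)|_\rr=0\}. \]

\begin{prop}\label{prop:radical}
$A$ is a subbundle of $T^*M$, and $Q_m$ is a closed submanifold of $P_m$ with $T_\gamma Q_m=A_{\t(\gamma)}$. Moreover $P_m\simeq Q_m\times\Rr^l$ for some $l$. In particular, $Q_m$ is 1-connected.
\end{prop}

\begin{proof}
Choose a composition series $0=\rr_0\subset\dots\subset\rr_n=\rr$ of the $G$-module $\rr$ that passes through $[\gg,\rr]$. By Lemma \ref{lem:bounded}, each $\rr_i/\rr_{i-1}$ has a $G$-invariant inner product.

We claim that the image $I_i$ of $\gg_x\cap\rr_i$ in $\rr_i/\rr_{i-1}$ does not depend on $x$. Since the $\gg_x$ are conjugate under $G^0$, it suffices to see that $G^0$ fixes $I_i$. If $[\gg,\rr]\subset\rr_{i-1}$, then $G^0$ acts trivially on $\rr_i/\rr_{i-1}$. Otherwise $\rr_i\subset[\gg,\rr]$. In that case, for $\xi\in\gg_x\cap\rr_i$ the operator $\ad_\xi$ is nilpotent, and it is semisimple because $G_x$ is compact. So $\xi$ is central, and the claim follows. In particular, the annihilator $V_i:=I_i^0\subset(\rr_i/\rr_{i-1})^*$ is $G$-invariant.

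Let $A_i:=\{\al\mid j(\al)|_{\rr_i}=0\}$. This is a subbundle, because $\dim(\gg_x\cap\rr_i)$ is constant. The map $j$ induces a map $A_{i-1}\to(\rr_i/\rr_{i-1})^*$ with kernel $A_i$. An element $\xi\in\rr_i$ annihilates its image at $x$ if and only if $\xi\in\rr_{i-1}+\gg_x$. So this image is $V_i$, for every $x$. Let $\sigma_i:M\times V_i\to A_{i-1}$ be the right inverse of least norm. It is smooth and $G$-equivariant, so its operator norm is an invariant function. Hence the 1-forms $\sigma_i(v)$, $v\in V_i$, are bounded.

Now let $P^i:=\{\gamma\in P_m\mid J(\gamma)|_{\rr_i}=0\}$. Assume by induction that $P^{i-1}$ is a connected closed submanifold with tangent spaces $A_{i-1}$. The map $f(\gamma):=J(\gamma)|_{\rr_i}$ on $P^{i-1}$ vanishes at $1_m$, and its differential has values in $V_i$. So $f$ has values in $V_i$. The vector fields $\ri{\sigma_i(v)}$ are tangent to $P^{i-1}$, are complete by \eqref{eq:complete}, and are mapped to $v$ by $\d f$. Lemma \ref{lem:ehresmann} gives $P^{i-1}\simeq P^i\times V_i$, and $P^i$ has tangent spaces $A_i$. This completes the induction.
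\end{proof}

\section{Reduction by the semisimple quotient}\label{sec:semisimple}

Let $\fs:=\gg/\rr$. All eigenvalues of all $\ad_\xi$ are imaginary, so the Killing form of $\fs$ is negative definite. We use its negative $\langle~,~\rangle$, which is $G$-invariant, to identify $\fs^*$ with $\fs$. We write $\pr$ for orthogonal projections.

It remains to study $J:Q_m\to\fs$, whose zero set is $\widehat Z_m$. Let $\hh_x\subset\fs$ be the image of $\gg_x$, so that $j(A_x)=\hh_x^\perp$. For $\xi\in\fs$, let $\sigma(\xi)$ be the section of $A$ of least norm with
\[ j(\sigma(\xi)_x)=\pr_{\hh_x^\perp}\xi .\]
As before, $\sigma$ is smooth and equivariant, and each $\ri{\sigma(\xi)}$ is complete. If the action is locally free, one more application of Lemma \ref{lem:ehresmann} proves Theorem \ref{thm:B}. In general the image $\hh_x^\perp$ of $\d J$ moves with $x$. We will show that all of this motion is accounted for by an adjoint orbit, which splits off from $Q_m$.

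\subsection{An adjoint orbit attached to each point}

The vector fields $X_\rho$, $\rho\in\rr$, span a regular foliation with conormal bundle $A$. Its local leaf spaces are Poisson manifolds, on which $\fs$ acts by Poisson vector fields $\overline X_\xi$ with isotropy algebras $\hh_x$. Their tangent spaces are the spaces $A_x^*$, and their anchor $\overline\sharp:A_x\to A_x^*$ is induced by $\sharp$. Lemma \ref{lem:leaf}, applied to these local quotients, gives subalgebras
\[ \hh_x\subset\kk_x:=\{\xi\in\fs\mid\overline X_\xi(x)\in\overline\sharp A_x\} \]
with 2-cocycles $\varpi_x$.

Each $\kk_x$ is the sum of its center and the semisimple ideal $\kk'_x=[\kk_x,\kk_x]$. The cocycle identity makes these two summands $\varpi_x$-orthogonal. By Whitehead's lemma there is a unique $\nu(x)\in\kk_x'$ with
\begin{equation}\label{eq:nu}
\varpi_x(\xi,\eta)=-\langle\nu(x),[\xi,\eta]\rangle\qquad(\xi\in\kk'_x,\ \eta\in\kk_x).
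\end{equation}
A path in $Q_x$ projects locally to a cotangent path of a local quotient. Since $Q_x$ is connected, Lemma \ref{lem:leaf} yields
\begin{equation}\label{eq:transport}
\kk_{\t(\gamma)}=\kk_x,\qquad \nu(\t(\gamma))=\nu(x)+\pr_{\kk'_x}J(\gamma)\qquad(\gamma\in Q_x).
\end{equation}

A representation of $H_x$ is the direct sum of its fixed part and its \emph{moving part}, the sum of the non-trivial irreducible summands. Let $W_x$ be the moving part of $\hh_x^\perp$. These spaces form a smooth subbundle of $M\times\fs$, since they are equivariant and constant along slices. As $H_x$ fixes a slice, $w\mapsto\overline X_w(x)$ is an isomorphism from $W_x$ onto the moving part of $A_x^*$. We decompose
\[ \kk_x=\hh_x\oplus\fc_x\oplus E_x, \]
where $\fc_x$ and $E_x=\kk_x\cap W_x$ are the fixed and the moving part of $\kk_x\cap\hh_x^\perp$. Let $\fa_x$ be the orthogonal complement in $\hh_x$ of the kernel of the representation of $\hh_x$ on $E_x$. It is an ideal of $\hh_x$. We put
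\[ \uu_x:=\fa_x\oplus E_x,\qquad \be(x):=\pr_{\uu_x}\nu(x). \]
All these objects depend on $x$ in a $G$-equivariant way.

\begin{lem}\label{lem:structure}
$\uu_x$ is a semisimple ideal of $\kk_x$, and the centralizer of $\be(x)$ in $\uu_x$ is $\fa_x$.
\end{lem}

\begin{proof}
We drop the subscript $x$. The subalgebra $\hh\oplus\fc$ is the normalizer of $\hh$ in $\kk$, and it preserves its orthogonal complement $E$. Also $E=[\hh,E]\subset\kk'$. Since $\hh\subset\Ker\varpi$, formula \eqref{eq:nu} gives $[\hh,\nu(x)]=0$. In particular $\nu(x)\in\hh\oplus\fc$.

The symplectic vector space $\overline\sharp A_x$ has moving part $\{\overline X_e(x)\mid e\in E\}$. The fixed and moving parts are symplectically orthogonal, so $\varpi$ is non-degenerate on $E$. By \eqref{eq:nu}, $\ad_{\nu(x)}$ is invertible on $E$. This holds at every point of $M$.

We claim that $[\fc,E]=0$. Let $\zeta\in\fc$. The 1-form $\sigma(\zeta)$ is $H_x$-invariant, so the integral curve of $\sharp\sigma(\zeta)$ through $x$ consists of fixed points of $H_x$. At these points the isotropy algebra is that of $x$, and so $j(\sigma(\zeta))=\zeta$. The time one flow of $\ri{\sigma(\zeta)}$ thus takes $1_x$ to an arrow $\gamma\in Q_x$ with $J(\gamma)=\zeta$. At $y=\t(\gamma)$ we have $\hh_y=\hh$ and $\kk_y=\kk$, hence $E_y=E$. By \eqref{eq:transport}, $\ad_{\nu(x)+\zeta}$ is invertible on $E$, for every $\zeta\in\fc$.

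Let $\nu_0$ be the $\hh$-component of $\nu(x)$. Then $\ad_{\nu_0}+t\ad_\zeta$ is invertible on $E$ for all $t\in\Rr$. These two operators are skew-symmetric and commute, so they are simultaneously diagonalizable with imaginary eigenvalues. A non-zero eigenvalue of $\ad_\zeta$ would make the sum singular for some real $t$. This proves the claim.

From $\langle\eta,[e,e']\rangle=\langle[\eta,e],e'\rangle$ we now get $E+[E,E]=\fa\oplus E=\uu$. This space is normalized by $\hh\oplus\fc$, and $[E,\fa\oplus E]\subset E+[E,E]$. So $\uu$ is an ideal of $\kk$. It lies in $\kk'$, hence is semisimple. On $\uu$ we have $\ad_{\be(x)}=\ad_{\nu(x)}$, which is zero on $\fa$ and invertible on $E$.
\end{proof}

Let $U_x$ be the compact 1-connected group with Lie algebra $\uu_x$, and let $\OO_x\subset\uu_x$ be the adjoint orbit of $\be(x)$.

\begin{lem}\label{lem:along}
Let $\gamma\in Q_m$ and $y=\t(\gamma)$. Then $\uu_y=\uu_m$, $\hh_y+\uu_y=\hh_m+\uu_m$, and
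\begin{equation}\label{eq:beta}
\be(y)=\be(m)+\pr_{\uu_m}J(\gamma)\in\OO_m .
\end{equation}
\end{lem}

\begin{proof}
Let $y(t)$ be the image under $\t$ of a path in $Q_m$ from $1_m$ to $\gamma$. The class of $\dot y(t)$ in $A^*$ lies in $\overline\sharp A$. So its moving part is $\overline X_{e(t)}$ for a smooth curve $e(t)\in E_{y(t)}\subset\kk_m$. Thus $\dot y(t)$ is the sum of an $H_{y(t)}$-fixed vector and the generator of a lift of $e(t)$ to $\gg$.

The map $x\mapsto\hh_x$ is equivariant, and it is constant on the fixed point set of $H_{y(t)}$. Hence $\pi(t):=\pr_{\hh_{y(t)}}$ satisfies $\dot\pi=[\ad_{e(t)},\pi]$. It follows that $\hh_{y(t)}=k(t)\hh_m$, where $\dot k=\ad_{e(t)}k$ and $k(0)=1$. The automorphisms $k(t)$ preserve $\kk_m=\kk_{y(t)}$ and each of its ideals. Since $\uu_x$ is determined by the pair $(\kk_x,\hh_x)$, we get $\uu_{y(t)}=k(t)\uu_m=\uu_m$. Then $e(t)\in\uu_m$, so $k(t)$ also preserves the subalgebra $\hh_m+\uu_m$.

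The equality in \eqref{eq:beta} now follows from \eqref{eq:transport}. It shows that the differential of $\be\circ\t:Q_m\to\uu_m$ at $\gamma$ has image $\pr_{\uu_m}(\hh_y^\perp)=E_y=[\uu_m,\be(y)]$. So the invariant polynomials of $\uu_m$ are constant on $\be(\t(Q_m))$, and they separate the adjoint orbits.
\end{proof}

\subsection{A compact group acting on the source fiber}

Let $M_{\max}$ be the $G$-invariant set where $\dim E_x$ is maximal. By a \emph{sheet} we mean a connected component of the fixed point set of some $H_x$ in $M_{\max}$. The sheets partition $M_{\max}$ and are permuted by $G$.

\begin{lem}\label{lem:smooth}
$M_{\max}$ is open, and $\be(x)$ and $\uu_x$ depend smoothly on $x\in M_{\max}$. Along a sheet, $\fa_x$ and the isomorphism class of the representation $E_x$ are constant. For each $c$, the set $\{x\in M_{\max}\mid |\be(x)|\le c\}$ is closed in $M$.
\end{lem}

\begin{proof}
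Define a smooth map $r:M\to\operatorname{End}(\fs)$ by
\[ \langle r(x)\xi,\eta\rangle:=\Pi\big(\sigma(\pr_{W_x}\xi)_x,\sigma(\pr_{W_x}\eta)_x\big). \]
Let $\xi\in W_x$. Then $\al=\sigma(\xi)_x$ lies in the moving part of $A_x$, so $\overline\sharp\al=\overline X_e(x)$ with $e\in E_x$. By the definition of $r$, we have $e=r(x)\xi$. For $e'\in E_x$,
\[ \langle\xi,e'\rangle=\al(\overline X_{e'})=\varpi_x(e,e')=-\langle[\be(x),e],e'\rangle. \]
Therefore
\begin{equation}\label{eq:r}
r(x)=-\big(\ad_{\be(x)}|_{E_x}\big)^{-1}\circ\pr_{E_x}.
\end{equation}
So $M_{\max}$ is the set where $r$ has maximal rank. It is open, and $E$ is a smooth bundle over it. A bound on $|\be|$ bounds the non-zero singular values of $r$ from below, so the rank cannot drop in a limit. This proves the last statement.

Along a sheet $F$ the group $H_x=H$ is constant, and the $E_x$ form a continuous family of representations of this compact group. They are therefore isomorphic, and $\fa_x=\fa$ is constant. The element $\be(x)$ lies in $\fa$, which acts faithfully on $E_x$. So \eqref{eq:r} shows that $\be|_F$ is smooth. Smoothness on $M_{\max}$ follows by equivariance, because the action map $G\times F\to M$ is a submersion.
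\end{proof}

Formula \eqref{eq:r} has the shape of a rational dynamical $r$-matrix. For the relation between dynamical $r$-matrices and homogeneous Poisson structures, see \cite{Lu}.

For $\xi\in\fs$, put $\be_\xi:=\langle\be,\xi\rangle\in C^\infty(M_{\max})$. By equivariance, $\be_\xi$ is invariant under $\exp(\rr)$, so $\d\be_\xi$ is a section of $A$. Equivariance and \eqref{eq:beta} give, respectively,
\begin{equation}\label{eq:two}
j(\d\be_\xi)=[\be,\xi],\qquad \d\be_\xi(\sharp\al)=\langle j(\al),\pr_{\uu_x}\xi\rangle\quad(\al\in A_x).
\end{equation}

\begin{lem}\label{lem:action}
Let $m\in M_{\max}$. The vector fields $Y_\xi:=\ri{\d\be_\xi}$, $\xi\in\uu_m$, generate a right action of $U_m$ on $Q_m$. The map $\be\circ\t:Q_m\to\OO_m$ is equivariant for the right adjoint action.
\end{lem}

\begin{proof}
By Lemma \ref{lem:along}, $\t(Q_m)$ lies in $\{x\in M_{\max}\mid|\be(x)|=|\be(m)|\}$. This set is $G$-invariant and closed in $M$, so the invariant function $|\d\be|$ is bounded on it. Hence the $Y_\xi$ are complete vector fields on $Q_m$.

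Write $\xi^\perp(x)$ for the component of $\xi$ orthogonal to $\uu_x$. Since $\ad_{\be(x)}$ preserves $\uu_x$ and $\uu_x^\perp$, \eqref{eq:two} gives, on $M_{\max}$,
\[ \{\be_\eta,\be_\xi\}=\be_{[\eta,\xi]}-\langle[\be,\eta^\perp],\xi^\perp\rangle. \]
If $\xi,\eta\in\uu_m$, then both $\xi^\perp$ and $\eta^\perp$ vanish at the points of $\t(Q_m)$. The last term therefore has zero differential at these points, and $[Y_\eta,Y_\xi]=Y_{[\eta,\xi]}$ on $Q_m$. By Palais' theorem \cite{Pa}, a Lie algebra action by complete vector fields integrates to an action of the 1-connected group. Finally, \eqref{eq:beta} and \eqref{eq:two} give $\d(\be\circ\t)(Y_\xi)=[\be\circ\t,\xi]$, which is the equivariance.
\end{proof}

\subsection{A maximum principle}

If the orbits $\OO_x$ varied in size, their spheres would carry monodromy, as in Example \ref{ex:coadjoint}. We show that this cannot happen. The model is the well-known fact that a one-parameter family of symplectic spheres is not integrable near a critical point of the area, unless the area is constant near that point \cite{CF2}.

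\begin{lem}\label{lem:small}
For each $x_0\in M$ there is a neighborhood of $(0_{x_0},0)$ in $T^*M\times\gg$ with the following property. If $(\al,\rho)$ lies in it, and $a(t)=\exp(t\rho)\cdot\al$ is a cotangent path that represents a unit of $\Sigma(M)$, then $\al=0$.
\end{lem}

\begin{proof}
Choose a chart of $\Sigma(M)$ around $1_{x_0}$ and trivialize $T^*M$ around $x_0$. The path $\gamma$ in the source fiber that corresponds to $a$ solves $\dot\gamma=R(\gamma)a$, where $R$ is a smooth field of injective matrices. As $(\al,\rho)\to(0_{x_0},0)$, the path $\gamma$ tends uniformly to $1_{x_0}$. Also $a(t)=\al+o(|\al|)$, because the cotangent lift is linear on the fibers. Hence $\gamma(1)-\gamma(0)=R(1_{x_0})\al+o(|\al|)$, which is non-zero if $\al\ne0$.
\end{proof}

\begin{prop}\label{prop:max}
We have $M_{\max}=M$, and $\d_x\be_\xi=0$ for all $x\in M$ and $\xi\in\fa_x$.
\end{prop}

\begin{proof}
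Fix a sheet $F$, and let $\fa$ be the common value of $\fa_x$ on $F$. For $\xi\in\fa$ and $x\in F$ we have $j(\d_x\be_\xi)=[\be(x),\xi]=0$, and $T_xM=T_xF+T_x(G\cdot x)$. Therefore
\begin{equation}\label{eq:crit}
\d_x\be_\xi=0\iff\d_x(\be_\xi|_F)=0\qquad(\xi\in\fa,\ x\in F).
\end{equation}
We will prove that $\be$ is constant on $F$. Its values on $F$ lie in the center $\zz$ of $\fa$. The weights of $\zz$ on $E_x\otimes\Cc$ have the form $i\lambda$, with $\lambda$ in a finite set $\Lambda\subset\zz^*$ that does not depend on $x\in F$. This set spans $\zz^*$, because the representation is faithful.

\smallskip\noindent\emph{Step 1: $\be(F)$ is closed in $\zz$.}
Let $N\subset G$ be the stabilizer of $F$. It preserves $\zz$ and permutes $\Lambda$, so it acts on $\zz$ through a finite group of isometries. The map $F\to M_{\max}/G$ is open, and the images of two sheets are equal or disjoint. So $F/N$ is homeomorphic to an open and closed subset of $M_{\max}/G$. By Lemma \ref{lem:smooth} and the compactness of $M/G$, the sets $\{x\in F\mid|\be(x)|\le c\}/N$ are compact. Their images in $\zz/N$ are then compact. Hence $\be(F)$ meets every closed ball about the origin in a compact set.

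\smallskip\noindent\emph{Step 2: choice of a basis of $\zz$.}
By Lemma \ref{lem:structure}, no $\lambda\in\Lambda$ vanishes at a point of the connected set $\be(F)$. So $\be(F)$ lies in a closed convex cone $C$ on which no $\lambda$ changes sign. This cone contains no line, since $\Lambda$ spans $\zz^*$. The $\xi\in\zz$ with $\langle\xi,\cdot\rangle>0$ on $C\setminus\{0\}$ thus form a non-empty open cone $C^\vee$. By Step 1, $\be_\xi|_F$ attains a minimum for every $\xi\in C^\vee$.

For $x\in F$, the space $\zz$ is the Lie algebra of a torus in $U_x$, namely the connected center of the stabilizer of $\be(x)$. So the $\xi\in\zz$ with $\lambda(\xi)\in2\pi\Zz$ for all $\lambda\in\Lambda$ form a lattice of full rank. For these $\xi$, the element $\exp\xi$ is central in $U_x$ for every $x\in F$. The groups $U_x$ have finite centers and fall into finitely many isomorphism classes. Taking multiples, we find a basis of $\zz$ consisting of elements $\xi\in C^\vee$ such that $\exp\xi=1$ in $U_x$ for all $x\in F$.

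\smallskip\noindent\emph{Step 3: for each $\xi$ in this basis, $\be_\xi$ is constant on $F$.}
The set $F_\xi:=\{x\in F\mid\d_x\be_\xi=0\}$ is closed in $F$. It is non-empty by Step 2 and \eqref{eq:crit}. We show that it is open.

Let $x\in F$. Since $\xi\in\hh_x\cap\uu_x$, the second formula in \eqref{eq:two} shows that $A_x$ annihilates $\sharp\d_x\be_\xi$. So $\sharp\d_x\be_\xi=X_{\rho(x)}(x)$ for some $\rho(x)\in\rr$. We take $\rho(x)$ of least norm for some fixed inner product on $\rr$. As $\dim(\rr\cap\gg_x)$ is constant, $\rho$ is continuous, and it vanishes on $F_\xi$.

The function $\be_\xi$ is $\exp(\rr)$-invariant. Hence the integral curve of $\sharp\d\be_\xi$ through $x$ is $\exp(t\rho(x))x$, and the integral curve of $Y_\xi$ through $1_x$ corresponds to the cotangent path $\exp(t\rho(x))\cdot\d_x\be_\xi$. By Lemma \ref{lem:action}, this curve is back at $1_x$ at time one, because $\exp\xi=1$ in $U_x$. If $x$ is close to a point of $F_\xi$, Lemma \ref{lem:small} gives $\d_x\be_\xi=0$. Thus $F_\xi$ is open, and $F_\xi=F$.

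\smallskip
So $\be$ is constant on $F$. The set $G\cdot F$ is open and closed in $M_{\max}$, and $|\be|$ is constant on it. By Lemma \ref{lem:smooth} it is closed in $M$. Since $M$ is connected, $G\cdot F=M_{\max}=M$. The second assertion follows from \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $m\in M$. By \eqref{eq:beta}, the fiber of $\be\circ\t:Q_m\to\OO_m$ over $\be(m)$ is
\[ Q':=\{\gamma\in Q_m\mid J(\gamma)\perp\uu_m\}. \]
Let $S\subset U_m$ be the stabilizer of $\be(m)$. It is connected, with Lie algebra $\fa_m$. By Proposition \ref{prop:max}, Lemma \ref{lem:action} applies at $m$. It shows that $Q'$ is a closed submanifold and that $Q_m\simeq Q'\times_SU_m$. For $\gamma\in Q'$ we have $\fa_{\t(\gamma)}=\fa_m$, since both are the centralizer of $\be(m)$ in $\uu_m$. By Proposition \ref{prop:max}, the fields $Y_\xi$ with $\xi\in\fa_m$ vanish on $Q'$. So $S$ acts trivially on $Q'$, and
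\[ Q_m\simeq Q'\times\OO_m. \]
In particular $Q'$ is connected.

Let $V:=(\hh_m+\uu_m)^\perp$. By Lemma \ref{lem:along}, $V=\hh_y^\perp\cap\uu_m^\perp$ for all $y\in\t(Q_m)$. Hence $\d J$ maps $TQ'$ into $V$, and so $J(Q')\subset V$. For $v\in V$, the complete vector field $\ri{\sigma(v)}$ on $Q_m$ is mapped to $v$ by $\d J$, so it is tangent to $Q'$. Lemma \ref{lem:ehresmann} gives $Q'\simeq\widehat Z_m\times V$. Together with Proposition \ref{prop:radical}, this gives
\[ P_m\simeq\widehat Z_m\times\OO_m\times\Rr^k. \]
Since $P_m$ is 1-connected, so is $\widehat Z_m$, and $\Psi$ is bijective by Lemma \ref{lem:fibers}. If the action is locally free, then $E_m=0$ and $\OO_m$ is a point.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We now construct counterexamples for every group that is not of type R. The idea is to remove a subset from one level of a momentum map, which changes the topology of that level. The quotient stays compact if the subset is a global attractor.

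\subsection{A Poisson diffeomorphism with an attractor}

On $\Cc$, with coordinate $w=x+iy$, put
\[ u:=w^2-1,\qquad f:=|u|^2,\qquad \Pi_0:=\frac{f}{1+f}\,\partial_x\wedge\partial_y. \]
The leaves of $\Pi_0$ are the points $\pm1$ and the open set $S:=\Cc\setminus\{\pm1\}$. Let $I:=[-1,1]$, and let $\ell_0(w)$ be the distance from $u$ to the segment $[-1,0]$. This is a proper continuous function with zero set $I$.

\begin{lem}\label{lem:attractor}
There is a Poisson diffeomorphism $\phi$ of $(\Cc,\Pi_0)$ with $\phi(I)=I$ and $\ell_0(\phi(w))<\ell_0(w)$ for all $w\notin I$.
\end{lem}

\begin{proof}
The vector field $Y=-\nabla\log(1+f)$ is bounded, hence complete. Let $\phi$ be its time one flow. On $S$, the field $\frac{1+f}{f}Y=-\nabla\log f$ has zero divergence, because $\log f$ is harmonic. So $Y$ preserves $\Pi_0$ on $S$, and by continuity on $\Cc$. It is tangent to the real axis and vanishes at $\pm1$, so $\phi(I)=I$. Along the flow,
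\[ \dot u=-\frac{8|w|^2}{1+f}\,u. \]
Thus for $w\notin I$ we have $u(\phi(w))=c\,u(w)$ with $0<c<1$. The distance to $[-1,0]$ is a convex function of $u$ that vanishes at $0$. Hence $\ell_0(\phi(w))\le c\,\ell_0(w)$.
\end{proof}

\subsection{Groups that are not of type R}\label{sub:counter}

\begin{prop}\label{prop:counter}
Suppose that $G$ is not of type R. Then there are integrable Poisson manifolds $M_1$ and $M_2$, with free and proper Poisson $G$-actions and compact quotients, such that $\Psi$ is not onto for $M_1$ and some $K_m$ is infinite for $M_2$.
\end{prop}

\begin{proof}
\emph{A contracted abelian subgroup.}
Choose $g\in G$ such that $\Ad_g$ has an eigenvalue of modulus less than one. Let $\lambda$ be an eigenvalue of smallest modulus, with eigenvector $v\in\gg\otimes\Cc$, taken real if $\lambda$ is real. Let $V\subset\gg$ be spanned by the real and imaginary parts of $v$. We have $[v,\bar v]=0$, since $|\lambda|^2<|\lambda|$ is not an eigenvalue. So $V$ is abelian.

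The kernel of $\exp:V\to G$ is discrete and invariant under the contraction $\Ad_g|_V$, hence trivial. Also $g^k\notin\exp V$ for $k\ne0$, because $\exp V$ acts trivially on $V$. The map $T:=(\Ad_g|_V)^*$ multiplies a suitable norm on $V^*$ by $|\lambda|$.

\smallskip\noindent\emph{The base.}
For $n=1,2$, put
\[ N:=(\Cc^n\times V^*)\setminus(I^n\times\{0\}),\qquad\Phi(w,p):=(\phi(w_1),\dots,\phi(w_n),Tp). \]
The function $\ell(w,p):=\sum_i\ell_0(w_i)+|p|$ is a proper map $N\to(0,\infty)$, and $\ell\circ\Phi<\ell$ on $N$. On each compact shell $\{a\le\ell\le b\}$ we have $\ell-\ell\circ\Phi\ge\delta$ for some $\delta>0$. So two points of one $\Phi$-orbit that lie in this shell are at most $b/\delta$ steps apart. Hence $\Phi$ generates a free and proper $\Zz$-action. Moreover, along each orbit $\ell$ tends to $0$ in the future and to $\infty$ in the past. Every orbit therefore meets the compact set $\{\ell\le1\le\ell\circ\Phi^{-1}\}\subset N$. So $N/\Zz$ is a compact manifold.

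\smallskip\noindent\emph{The Poisson manifold.}
Let $v_a$ be a basis of $V$. Denote by $v_a^L$ the corresponding left invariant vector fields on $G$, and by $p_a=p(v_a)$ the coordinates on $V^*$. On $G\times\Cc^n\times V^*$ consider the Poisson structure
\[ \Pi:=\sum_{i=1}^n\Pi_0(w_i)+\sum_a v_a^L\wedge\partial_{p_a}. \]
Its leaves are products of a vector space and copies of $S$. They have $\pi_2=0$, so all monodromy groups vanish and $\Pi$ is integrable \cite{CF1}. The open subset $G\times N$ is then integrable too.

Left translations preserve $\Pi$. So does $\tau(h,z):=(hg,\Phi(z))$, since right translation by $g$ sends $v^L$ to $(\Ad_{g^{-1}}v)^L$. We define
\[ M_n:=(G\times N)/\langle\tau\rangle. \]
It is integrable, being the quotient of an integrable Poisson manifold by a free and proper Poisson action \cite[\S4.2]{FOR}. Left translations give a Poisson action that makes $M_n$ a principal $G$-bundle over $N/\Zz$.

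\smallskip\noindent\emph{The obstructions.}
Put
\[ D:=(S^n\times V^*)\setminus\big((-1,1)^n\times\{0\}\big),\qquad D_0:=D\cap\{p=0\}=S^n\setminus(-1,1)^n. \]
Both sets are connected. The set $L=\exp V\times D$ is a leaf of $G\times N$. It is disjoint from $\tau^k(L)$ for $k\ne0$, so we may identify it with a leaf of $M_n$. For this leaf $\kk=V$, and $p$ is a momentum map. Let $m\in\{1\}\times D_0$. Then $Z_m$ is the preimage of $\exp V\times D_0$ in $\widetilde L$. Consequently $Z_m$ is connected if and only if $\pi_1(D_0)\to\pi_1(D)$ is onto, and $\pi_1(Z_m)$ is the kernel of this map.

Let $n=1$. Then $D_0=\Cc\setminus I$ has cyclic fundamental group. The projection $D\to S$ has a section, so $\pi_1(D)$ maps onto the free group $\pi_1(S)$ of rank two. Hence $Z_m$ is disconnected, and $\Psi$ is not onto by Theorem \ref{thm:A}(i).

Let $n=2$, and consider the loop $c(t)=(i\epsilon\cos t,i\epsilon\sin t)$ in $D_0$, with $\epsilon>0$ small. It is contractible in $D$: first move it to a level $p\ne0$, then shrink it. Define $\theta:S\to\Ss^1$ by
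\[ \theta(w):=\frac{w-1}{w+1}\,\Big|\frac{w+1}{w-1}\Big|. \]
We have $\theta^{-1}(-1)=(-1,1)$, and $s\mapsto\theta(is)$ is a local diffeomorphism at $s=0$. So $\theta\times\theta$ maps $D_0$ to a once punctured torus, and it maps $c$ to a simple loop around the puncture. That loop represents the commutator of two free generators. Hence $c$ has infinite order in $\pi_1(D_0)$. So $\pi_1(Z_m)$ is infinite, and so is $K_m$ by Theorem \ref{thm:A}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Theorem \ref{thm:B} gives (a)$\Rightarrow$(b). By Lemma \ref{lem:fibers}, (b) implies (c) and (d). By Proposition \ref{prop:counter}, each of (c) and (d) implies (a).
\end{proof}

\begin{remark}\label{rem:onto}
For $M_1$ all the groups $K_m$ are trivial, although $\Psi$ is not onto. Indeed, the monodromy maps vanish, because they factor through the second homotopy groups of the leaves of $G\times\Cc\times V^*$. Up to the $G$-action, the levels of $p$ in the leaves of $M_1$ are $\exp V\times S$, $\exp V\times D_0$ and $\exp V$. The fundamental group of each injects into that of its leaf, as one sees for the first two by projecting to $S$. Now apply Theorem \ref{thm:A}(ii). So in \cite[Theorem 1.2]{FOR} the space $J^{-1}(0)$ has to be replaced by its source connected part, as is done in the proof given there.
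\end{remark}

\subsection{The other hypotheses}\label{sub:other}

\begin{example}[Non-compact quotient]
Let $\dim G>0$ and $0\ne v\in\gg$. Let $G$ act by left translations on $G\times(\Rr^3\setminus\{0\})$, with the integrable Poisson structure $\partial_x\wedge\partial_y+v^L\wedge\partial_p$. The action is free and proper. At a point $m$ with $p=0$ we have $Z_m=\Rr\times(\Rr^2\setminus\{0\})$, so $K_m$ is non-trivial.
\end{example}

\begin{example}[Orbits of different dimensions]
If $G$ contains no circle, all its proper actions are locally free. If it contains a circle, let this circle rotate the symplectic sphere $\Ss^2$, and give $G$ the zero Poisson structure. Then $M=G\times_{\Ss^1}\Ss^2$ is an integrable Poisson manifold, on which $G$ acts properly with compact quotient. The leaves are the fibers $\Ss^2$. Away from the poles $Z_m$ is a circle, so $K_m$ is non-trivial.
\end{example}

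Together with Theorem \ref{thm:C}, the last example shows that symplectization commutes with reduction for \emph{all} proper Poisson $G$-actions with compact quotient on integrable Poisson manifolds if and only if $G$ is of type R and contains no circle.

\end{document}
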